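\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\coll}{\mathrm{Col}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Club isomorphisms from a weakly compact cardinal]
{Club isomorphisms of $\omega_2$-Aronszajn trees from a weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krueger's theorem that \textsf{CH} is consistent with all normal countably closed $\omega_2$-Aronszajn trees being club isomorphic. The preservation of $\omega_2$ is reduced to a counting argument on a binary tree of conditions. The proof needs only a weakly compact cardinal in place of an ineffable one, and this assumption is optimal.
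\end{abstract}

\maketitle

Abraham and Shelah \cite{AS} showed that, consistently, there is only one normal $\omega_1$-Aronszajn tree up to isomorphism on a club of levels. Krueger \cite{K} obtained the analogue one cardinal higher. Starting from an ineffable cardinal, he built a model of \textsf{CH} in which any two normal countably closed $\omega_2$-Aronszajn trees are club isomorphic. His argument extends the Laver--Shelah proof \cite{LS} of the consistency of the $\omega_2$-Suslin hypothesis, and most of it is spent showing that the large cardinal $\kappa$ survives the iteration.

In this paper we give a shorter proof, which starts from a weakly compact cardinal (Theorem \ref{main}). As in \cite{K}, the essential fact is that conditions with the same trace on a suitable model $N$ have a common reduction to $N$. In \cite{K} this is reached indirectly. One amalgamates conditions attached to different models, deduces properness, uses ineffability to obtain strong genericity, and uses ineffability again to obtain common reductions \cite[Propositions 7.5, 7.6, 7.8, 7.9]{K}. We instead construct the reduction directly. We split each given condition into continuum many extensions, all with the same trace, any two of which disagree about the predecessors of their nodes outside $N$. A condition in $N$ mentions only countably many nodes. So if it includes the trace, and avoids one interval of levels in each relevant coordinate, then it can conflict with only countably many of the extensions. The resulting proof involves one model and one induction, which has no separate successor and limit cases. It uses no ideals and no quotient forcings.

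Several ingredients come from earlier work. The plan of iterating a countable version of the Abraham--Shelah forcing, with conditions that put $N \cap \kappa$ into many generic clubs at once, is Krueger's. Strong genericity is due to Mitchell \cite{M}. The idea of separating two conditions with the same trace comes from \cite{LS}, and our Lemmas \ref{equalize} and \ref{split} and the first half of the proof of Lemma \ref{perfect} are counterparts of \cite[Lemma 6.29, Proposition 6.32, Lemma 7.4]{K}. We describe partial isomorphisms essentially as Moore and Todorcevic do at $\omega_1$ \cite[Section 3]{MT}. Excluding intervals from a generic club is a feature of Baumgartner's forcing \cite{B}, which is applied to club isomorphisms at $\omega_1$ in \cite{JK} and \cite{MT}. Models reflecting $\Pi^1_1$ statements are used in \cite{BKMV} to prove the strong properness of an iteration which embeds wide Aronszajn trees; see also \cite{BG}. The binary tree of conditions is modelled on Silver's proof \cite{S} that countably closed forcing adds no branches to $\omega_1$-trees. Our proof of the main theorem does not rely on any result of these papers.

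\bigskip

Section 1 contains three elementary facts about trees. In Section 2 we define the iteration and show that it gives the desired model if it preserves $\kappa$. Section 3 introduces the model $N$, and Section 4 proves that $\kappa$ is preserved.

\section{Trees}

If $x$ is a node of a tree and $\gamma \le \h(x)$, then $x \res \gamma$ is the node of height $\gamma$ which is below or equal to $x$. We write $\Delta(x,y)$ for the least $\gamma$ such that $x \res \gamma$ and $y \res \gamma$ are defined and different, and put $\Delta(x,y) = \infty$ if $x$ and $y$ are comparable. As in \cite{K}, a tree is \emph{normal} if:
\begin{enumerate}
\item[(N1)] every node has extensions on all higher levels;
\item[(N2)] distinct nodes on a limit level have distinct sets of predecessors;
\item[(N3)] every node has two incomparable extensions.
\end{enumerate}
It is \emph{countably closed} if its countable chains have upper bounds. Two trees $T^0$ and $T^1$ of height $\omega_2$ are \emph{club isomorphic} if $T^0 \res C \cong T^1 \res C$ for some club $C \subseteq \omega_2$, where $T \res C$ consists of the nodes with height in $C$.

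Fix a limit ordinal $\kappa$, which will eventually be $\omega_2$. Let $K := \kappa \times \omega_1$, and say that $(\gamma,i) \in K$ has height $\gamma$.

\begin{definition}
A tree on the set $K$ is \emph{standard} if its level $\gamma$ is $\{\gamma\} \times \omega_1$ for each $\gamma < \kappa$, it is normal and countably closed, every node has uncountably many immediate successors, and no chain meets every level.
\end{definition}

\begin{lemma}\label{standard}
Suppose that $\kappa = \omega_2$ and any two standard trees are club isomorphic. Then so are any two normal countably closed $\omega_2$-Aronszajn trees.
\end{lemma}

\begin{proof}
Let $T^0$ and $T^1$ be two such trees, and let $x$ be a node of either. By (N3) there is a copy of $2^{<\omega}$ above $x$. Its branches have upper bounds, which are pairwise incomparable. By (N1), $x$ therefore has uncountably many extensions on every high enough level. Since levels have size at most $\omega_1$, there is a club $C \subseteq \omega_2 \setminus \{0\}$ such that for $\delta \in C$, each node of height less than $\delta$ in either tree has uncountably many extensions of height $\delta$. Then $T^0 \res C$ and $T^1 \res C$ are isomorphic to standard trees. They are thus isomorphic on a club of their levels, and the increasing enumeration of $C$ maps this club to one which works for $T^0$ and $T^1$.
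\end{proof}

A \emph{link} is a pair $a = (a_0,a_1)$ of members of $K$ with the same height, which we denote by $\h(a)$. When standard trees $T^0$ and $T^1$ are given, we always regard $a_e$ as a node of $T^e$, and we put $a \res \gamma := (a_0 \res \gamma, a_1 \res \gamma)$. Fix such trees for the rest of the section.

\begin{definition}
A set of links $f$ \emph{respects} $\gamma < \kappa$ if for all $a, b \in f$ of height at least $\gamma$,
\begin{equation}\tag{$*$}
a_0 \res \gamma = b_0 \res \gamma \iff a_1 \res \gamma = b_1 \res \gamma.
\end{equation}
It respects a set $A \subseteq \kappa$ if it respects each member of $A$.
\end{definition}

\begin{lemma}\label{club}
Suppose that $\kappa = \omega_2$, that $f$ respects an unbounded subset of $\kappa$, and that $\{a_e : a \in f\} = K$ for both $e < 2$. Then $T^0$ and $T^1$ are club isomorphic.
\end{lemma}

\begin{proof}
The set $C$ of all ordinals respected by $f$ is unbounded, and it is closed by (N2). If $a, b \in f$, $\h(a) \in C$, and $\h(a) \le \h(b)$, then $(*)$ for $\gamma = \h(a)$ says that $a_0 \le b_0$ iff $a_1 \le b_1$. So the links in $f$ with height in $C$ form an isomorphism from $T^0 \res C$ onto $T^1 \res C$.
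\end{proof}

\begin{lemma}\label{extend}
Let $A \subseteq \kappa$ be a countable set of ordinals of uncountable cofinality, and let $f$ be a countable set of links which respects $A$. For all $x \in K$ and $e < 2$ there is a link $a$ such that $a_e = x$ and $f \cup \{a\}$ respects $A$.
\end{lemma}

\begin{proof}
By symmetry assume that $e = 0$. Let $B$ be the set of $\gamma \in A$ such that $\gamma \le \h(x)$ and $x \res \gamma \le b_0$ for some $b \in f$. For $\gamma \in B$, the node $y_\gamma := b_1 \res \gamma$ does not depend on the witness $b$, by $(*)$. A witness for $\gamma$ is also a witness for each smaller member of $A$. Hence $B$ is an initial segment of $A$ and the nodes $y_\gamma$ form a chain. This chain has an upper bound $z$ of height $\rho := \sup B$. Choose $y \ge z$ of height $\h(x)$ in $T^1$. If $\rho < \h(x)$, do this so that $y \res (\rho+1) \not\le b_1$ for all $b \in f$, using the fact that $z$ has uncountably many immediate successors.

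Let $a := (x,y)$, and consider $\gamma \le \h(x)$ in $A$. If $\gamma \in B$, then $a \res \gamma = b \res \gamma$ for some $b \in f$, so $f \cup \{a\}$ respects $\gamma$. If $\gamma \notin B$, then $\gamma > \rho$ because $\gamma$ has uncountable cofinality. In that case both sides of $(*)$ are false for every $b \in f$ of height at least $\gamma$.
\end{proof}

\section{The forcing iteration}

From now on $\kappa$ is weakly compact and $2^\kappa = \kappa^+$. We define posets $\p_\alpha$ by recursion on $\alpha \le \kappa^+$. Once $\p_\xi$ is defined, we choose $\p_\xi$-names $\dot T^0_\xi$ and $\dot T^1_\xi$ for binary relations on $K$, by a bookkeeping described below. For a set of ordered pairs $X$, let $X_\xi := \{ x : (\xi,x) \in X \}$.

\begin{definition}\label{poset}
A condition in $\p_\alpha$ is a quadruple $p = (c^p,A^p,I^p,f^p)$, where $c^p \in \coll(\omega_1,<\!\kappa)$ and:
\begin{enumerate}
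\item $A^p$ is a union of countably many sets of the form $X \times \{\gamma\}$, where $\gamma < \kappa$ has uncountable cofinality, $X \subseteq \alpha$, and $|X| \le \gamma$;
\item $I^p$ is a countable set of pairs $(\xi,J)$, where $\xi < \alpha$, $J$ is an interval $(\varepsilon,\delta]$ with $\varepsilon < \delta < \kappa$, and $J \cap A^p_\xi = \emptyset$;
\item $f^p$ is a countable set of pairs $(\xi,a)$, where $\xi < \alpha$ and $a$ is a link;
\item whenever $f^p_\xi \ne \emptyset$, $p \res \xi$ is in $\p_\xi$ and forces that $\dot T^0_\xi$ and $\dot T^1_\xi$ are standard trees and that $f^p_\xi$ respects $A^p_\xi$.
\end{enumerate}
Here $p \res \xi$ is obtained by deleting from $A^p$, $I^p$, and $f^p$ all pairs with first entry at least $\xi$. Inclusions and unions of quadruples are taken componentwise, and $q \le p$ means $q \supseteq p$.
\end{definition}

We call the members of the countable sets $A^p_\xi$, $I^p_\xi$, and $f^p_\xi$ the \emph{levels}, \emph{gaps}, and \emph{links} of $p$ at coordinate $\xi$. Statements about links at $\xi$ always refer to $\dot T^0_\xi$ and $\dot T^1_\xi$. Note that $\p_0$ is a copy of the Levy collapse, and that each condition mentions fewer than $\kappa$ coordinates.

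Clause (4) will always be checked by induction on $\xi$. If $q$ satisfies the other requirements, and satisfies (4) below $\xi$, then $q \res \xi$ is a condition. It then forces whatever $p \res \xi$ forces, for any condition $p \subseteq q$. So an instance of $(*)$ at $\xi$ needs no attention if its level and its two links all come from one condition included in $q$.

\begin{lemma}\label{basic}
Let $\alpha \le \kappa^+$.
\begin{enumerate}
\item The union of a descending $\omega$-sequence in $\p_\alpha$ is in $\p_\alpha$.
\item If $\xi < \alpha$, $p \in \p_\alpha$, and $q \le p \res \xi$ in $\p_\xi$, then $q \cup p \in \p_\alpha$. Hence $\p_\xi$ is a regular suborder of $\p_\alpha$.
\item If $\alpha < \kappa^+$ then $|\p_\alpha| = \kappa$. The poset $\p_{\kappa^+} = \bigcup_{\xi < \kappa^+} \p_\xi$ is $\kappa^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow from the preceding remark. For (3), the equation $\kappa^{<\kappa} = \kappa$ gives the size of $\p_\alpha$ and allows us to apply the $\Delta$-system lemma. Among any $\kappa^+$ many conditions, it yields two which have the same restriction to some $\xi$ and mention no common coordinate greater than or equal to $\xi$. Their union is a condition by the same remark.
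\end{proof}

For $\zeta < \kappa^+$ there are at most $\kappa^+$ nice $\p_\zeta$-names for subsets of $K \times K$. By the usual bookkeeping, we arrange that each pair of such names is $(\dot T^0_\xi,\dot T^1_\xi)$ for some $\xi \ge \zeta$.

\begin{proposition}\label{works}
Suppose that $\p_\alpha$ preserves $\kappa$ for each $\alpha < \kappa^+$. Then $\p_{\kappa^+}$ forces that \textsf{CH} holds, $\kappa = \omega_2$, and any two normal countably closed $\omega_2$-Aronszajn trees are club isomorphic.
\end{proposition}

\begin{proof}
Let $G$ be generic. The forcing is countably closed and has $\p_0$ as a regular suborder. So $\omega_1$ is preserved, ordinals below $\kappa$ have size at most $\omega_1$ in $V[G]$, and \textsf{CH} holds there. By the chain condition, each subset of $\kappa$ in $V[G]$ lies in some $V[G \cap \p_\alpha]$ with $\alpha < \kappa^+$. Hence $\kappa = \omega_2$ in $V[G]$.

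Let $T^0$ and $T^1$ be standard in $V[G]$. For some $\xi$ they are the interpretations of $\dot T^0_\xi$ and $\dot T^1_\xi$. They are also standard in $V[G \cap \p_\xi]$, so some $p_0 \in G \cap \p_\xi$ forces this. Consider any $p \le p_0$. Every large enough $\gamma < \kappa$ of uncountable cofinality can be added to $A^p_\xi$. Also, given $x \in K$ and $e < 2$, we can extend $p \res \xi$ to decide a link $a$ as in Lemma \ref{extend} for $A^p_\xi$ and $f^p_\xi$, and then add $a$ to $f^p_\xi$. By genericity, $\bigcup \{ f^p_\xi : p \in G \}$ satisfies the hypotheses of Lemma \ref{club}. Now apply Lemma \ref{standard}.
\end{proof}

We will need one dense set of conditions.

\begin{definition}\label{complete}
A condition $p$ is \emph{complete} if for all $\xi$ and all $a, b \in f^p_\xi$:
\begin{enumerate}
\item $p \res \xi$ decides $\Delta(a_0,b_0)$ and $\Delta(a_1,b_1)$;
\item for each $\gamma \le \h(a)$ in $A^p_\xi$ there is $a' \in f^p_\xi$ such that $p \res \xi \Vdash a \res \gamma = a'$.
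\end{enumerate}
\end{definition}

It is immediate that the complete conditions are closed under restriction and under the two operations in Lemma \ref{basic}(1,2).

\begin{lemma}\label{dense}
The complete conditions are dense in each $\p_\alpha$.
\end{lemma}

\begin{proof}
Definition \ref{complete} imposes countably many requirements on $p$. One of the first kind is met by extending $p \res \xi$. One of the second kind is met by extending $p \res \xi$ to decide $a \res \gamma$, and adding the value to $f^p_\xi$. This gives a condition, since each restriction of the new link is a restriction of $a$. A requirement stays met under further extension. So we can build a descending $\omega$-sequence below $p$ in which every requirement of every term is eventually met, and its union is complete.
\end{proof}

We refer to the procedure in the last sentence as \emph{closing off}.

\section{Traces and reductions}

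It remains to show that $\p_\alpha$ preserves $\kappa$ for $\alpha < \kappa^+$. Fix such an $\alpha$ and a sufficiently large regular $\theta$. Weak compactness is used only in the next lemma, in the form of $\Pi^1_1$-indescribability (see \cite[Section 6]{Ka}): a $\Pi^1_1$ sentence which holds in a structure on $\kappa$ with finitely many relations also holds in its restriction to $\lambda$, for stationarily many inaccessible $\lambda < \kappa$.

\begin{lemma}\label{model}
For any $z \in H(\theta)$ there is $N \prec H(\theta)$, containing $z$, $\kappa$, $\alpha$, and the iteration with its names, such that $\lambda := N \cap \kappa$ is inaccessible, $|N| = \lambda < \kappa$, $N^{<\lambda} \subseteq N$, and the following holds.
\begin{enumerate}
\item[$(\dagger)$] Let $\xi \in N \cap \alpha$ and $e < 2$, and let $s \in N \cap \p_\xi$ force that $\dot T^e_\xi$ is standard. Let $B$ be any subset of $N \cap (\p_\xi \times K)$ such that for all $t \le s$ in $N \cap \p_\xi$ and all $\gamma \in N \cap \kappa$, there is $(t',u) \in B$ with $t' \le t$ and $\h(u) = \gamma$. Then there are $(t_0,u_0), (t_1,u_1) \in B$, a condition $t \le s, t_0, t_1$ in $N \cap \p_\xi$, and distinct $v_0, v_1 \in N \cap K$ of the same height, such that $t$ forces $v_0 \le u_0$ and $v_1 \le u_1$ in $\dot T^e_\xi$.
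\end{enumerate}
The forcing relation in $(\dagger)$ is that of $\p_\xi$.
\end{lemma}

\begin{proof}
First consider $(\dagger)$ with every occurrence of ``$N \cap$'' deleted. This statement is true. Indeed, if $G \subseteq \p_\xi$ is generic and $s \in G$, then $\{ u : \exists t \in G \ (t,u) \in B \}$ meets every level of the tree. So it has two incomparable members $u_0$ and $u_1$, and a condition in $G$ decides their restrictions to the smaller of their heights.

The statement is $\Pi^1_1$, with $B$ as its only second order variable, over the set $W := \p_\alpha \cup K \cup \kappa \cup \alpha$ equipped with the finitely many relations which it mentions. These include ``$t \in \p_\xi$'' and, for each $e$, ``$t$ forces that $\dot T^e_\xi$ is standard'' and ``$t$ forces that $v \le u$ in $\dot T^e_\xi$'', with $\xi$ as an argument. Fix a bijection $h : \kappa \to W$.

Take a continuous chain $\langle N_\nu : \nu < \kappa \rangle$ of elementary substructures of $H(\theta)$ of size less than $\kappa$, with $h$ and the required objects in $N_0$, and with $\{\nu\} \cup \mathcal P(N_\nu) \subseteq N_{\nu+1}$. For club many $\lambda$ we have $N_\lambda \cap \kappa = \lambda = |N_\lambda|$. Choose an inaccessible such $\lambda$ for which the statement reflects to $h[\lambda] = N_\lambda \cap W$. Then $N := N_\lambda$ is as required.
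\end{proof}

Fix such $N$ and $\lambda$. For $p \in \p_\alpha$, the \emph{trace} $p \cap N$ is obtained by intersecting each component of $p$ with $N$. It need not be a condition. However, its components have size less than $\lambda$, by the bound on $|X|$ in Definition \ref{poset}(1), and so $p \cap N \in N$. A condition which belongs to $N$ is equal to its trace, since its components have size less than $\kappa$.

\begin{notation}
For $\beta \le \alpha$ in $N$, let $\q_\beta$ be the set of $p \in \p_\beta$ such that $\lambda \in A^p_\xi$ for all $\xi \in N \cap \beta$.
\end{notation}

The set $\q_\beta$ is closed under extensions. Let $p \in \q_\beta$ and $\xi \in N \cap \beta$. Then $p \res \xi \in \q_\xi$, and no gap of $p$ at $\xi$ contains $\lambda$. So each level, gap, or link of $p$ at $\xi$ either lies below $\lambda$ and appears in the trace, or else lies entirely at or above $\lambda$.

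\begin{definition}
Let $\beta \le \alpha$ be in $N$.
\begin{enumerate}
\item A condition $s \in N \cap \p_\beta$ \emph{reduces} $p \in \q_\beta$ if every $t \le s$ in $N \cap \p_\beta$ is compatible with $p$.
\item A \emph{system} in $\q_\beta$ is a nonempty finite indexed family of complete conditions in $\q_\beta$, not necessarily distinct, which have the same trace.
\item $R(\beta)$ is the statement that for every system in $\q_\beta$, some one condition reduces all of its members.
\end{enumerate}
\end{definition}

If $s$ reduces $p$, then so does every extension of $s$ in $N \cap \p_\beta$. We order systems termwise, and note that the termwise union of a descending $\omega$-sequence of systems is a system.

We will prove $R(\beta)$ by induction in Section 4. In the rest of this section we fix $\xi \in N \cap \alpha$ and draw three consequences from $R(\xi)$.

\begin{lemma}\label{step}
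Assume $R(\xi)$. Suppose that $s$ reduces $p \in \q_\xi$ and $D \subseteq \p_\xi$ is dense below $p$. Then there are $p' \le p$ in $D$ and $s'$ reducing $p'$ such that $s \subseteq p' \cap N \subseteq s'$.
\end{lemma}

\begin{proof}
Take $p' \le p, s$ in $D$. Applying $R(\xi)$ to a single complete extension of $p'$, we get some $t$ which reduces $p'$. There is a condition in $\p_\xi$ including both $t$ and $p' \cap N$. As these two objects are in $N$, there is such a condition $s'$ in $N$.
\end{proof}

\begin{lemma}\label{equalize}
Assume $R(\xi)$. If $s$ reduces each of $p_0,\ldots,p_{n-1} \in \q_\xi$, then there is a system $\langle q_i : i < n \rangle$ in $\q_\xi$ with $q_i \le p_i$ for all $i$.
\end{lemma}

\begin{proof}
Run through the indices cyclically for $\omega$ steps, starting with $s_0 := s$. At step $k$, the condition $s_k$ reduces all of the current conditions. Use Lemma \ref{step} to replace the one whose turn it is by a complete extension $p'$, and to find $s_{k+1}$ reducing $p'$ with $s_k \subseteq p' \cap N \subseteq s_{k+1}$. Let $q_i$ be the union of the conditions with index $i$. Each $q_i$ is complete and has trace $\bigcup_k s_k$.
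\end{proof}

\begin{lemma}\label{split}
Assume $R(\xi)$. Suppose that $s$ reduces $p, q \in \q_\xi$, both of which force that $\dot T^e_\xi$ is standard. Let $x, y \in K$ have height at least $\lambda$. Then there are $p' \le p$ and $q' \le q$, both reduced by some $s' \le s$, and $\gamma < \lambda$, such that $p'$ decides $x \res \gamma$ and $q'$ decides $y \res \gamma$ in $\dot T^e_\xi$, with different values.
\end{lemma}

\begin{proof}
The condition $s$ forces that $\dot T^e_\xi$ is standard. Otherwise some extension of $s$ in $N$ would force the opposite, and so be incompatible with $p$. Let $B$ be the set of $(t,u) \in N \cap (\p_\xi \times K)$ such that $t$ reduces some extension of $p$ which forces $u \le x$. Lemma \ref{step}, applied to the sets of conditions deciding $x \res \gamma$ for $\gamma < \lambda$, shows that $B$ satisfies the hypothesis of $(\dagger)$.

Take $t$ and $t_k$, $u_k$, $v_k$ for $k < 2$ as in the conclusion of $(\dagger)$, and let $p_k \le p$ witness that $(t_k,u_k) \in B$. Then $t$ reduces $p_0$, $p_1$, and $q$. Let $\gamma := \h(v_0)$. By Lemma \ref{step} there are $q' \le q$ deciding $y \res \gamma$ and $t' \le t$ reducing $q'$. Choose $k$ such that $v_k$ is not the value decided. By Lemma \ref{step} again there are $p' \le p_k, t'$ and $s' \le t'$ reducing $p'$. Then $p'$ forces $v_k \le u_k \le x$, and hence $x \res \gamma = v_k$.
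\end{proof}

\section{Preservation of $\kappa$}

We continue with the same $\alpha$, $N$, and $\lambda$. Call a link \emph{high} if its height is at least $\lambda$.

\begin{definition}\label{separated}
Let $\Gamma \subseteq \lambda$. Conditions $p, q \in \q_\beta$ are \emph{separated by $\Gamma$} if whenever $\xi \in N \cap \beta$, $a \in f^p_\xi$ and $b \in f^q_\xi$ are high, and $e < 2$, there is $\gamma \in \Gamma$ such that $p \res \xi$ decides $a_e \res \gamma$ and $q \res \xi$ decides $b_e \res \gamma$, with different values.
\end{definition}

\begin{lemma}\label{perfect}
Let $\beta \le \alpha$ be in $N$, and assume $R(\xi)$ for all $\xi \in N \cap \beta$. Let $\langle p_i : i < n \rangle$ be a system in $\q_\beta$. Then there are a countable $\Gamma \subseteq \lambda$ and complete conditions $p_{i,\eta} \le p_i$ in $\q_\beta$, for $i < n$ and $\eta \in 2^\omega$, such that:
\begin{enumerate}
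\item all of the conditions $p_{i,\eta}$ have the same trace;
\item the union of the sets $f^{p_{i,\eta}}$ is countable;
\item $p_{i,\eta}$ and $p_{i,\eta'}$ are separated by $\Gamma$ whenever $\eta \ne \eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that any system $\langle q_l : l \in L \rangle$ in $\q_\beta$ extends to one in which members with distinct indices are separated by a countable set. This amounts to countably many requirements, each given by distinct $j, k \in L$ and by $\xi$, $a$, $b$, $e$ as in Definition \ref{separated} for $q_j$ and $q_k$. By closing off, it suffices to meet one of them. By $R(\xi)$, some $s$ reduces every member of the system $\langle q_l \res \xi : l \in L \rangle$. Extend $q_j \res \xi$ and $q_k \res \xi$ using Lemma \ref{split}, with $x = a_e$ and $y = b_e$. The resulting $s' \le s$ reduces the two new conditions as well as the remaining old ones. So Lemma \ref{equalize} extends them all to a system $\langle q_l' : l \in L \rangle$ in $\q_\xi$. Then $\langle q_l' \cup q_l : l \in L \rangle$ is a system in $\q_\beta$ which meets the requirement.

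Now define systems $\langle p_{i,\sigma} : i < n, \ \sigma \in 2^m \rangle$ by recursion on $m < \omega$, starting with $p_{i,\emptyset} := p_i$. To pass from $m$ to $m+1$, list each $p_{i,\sigma}$ twice, with indices $(i,\sigma^\frown 0)$ and $(i,\sigma^\frown 1)$. Then extend this system so that members with distinct indices are separated by a countable set $\Gamma_m$.

Let $\Gamma := \bigcup_m \Gamma_m$ and $p_{i,\eta} := \bigcup_m p_{i,\eta \res m}$. These conditions are complete, and the trace of each is the union of the common traces of the systems. Statement (2) holds because there are only countably many $p_{i,\sigma}$. For (3), a link of $p_{i,\eta}$ and a link of $p_{i,\eta'}$ are both present at some stage $m$ with $\eta \res m \ne \eta' \res m$, and the requirements for these links are met at that stage.
\end{proof}

\begin{proposition}\label{reduction}
$R(\beta)$ holds for all $\beta \le \alpha$ in $N$.
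\end{proposition}

\begin{proof}
Assume inductively that $R(\xi)$ holds for all $\xi \in N \cap \beta$, and let $\langle p_i : i < n \rangle$ be a system in $\q_\beta$. Take $\Gamma$ and $p_{i,\eta}$ from Lemma \ref{perfect}, and let $r$ be the common trace of these conditions.

Consider the members of $\Gamma$, the levels of $r$, and the ordinals below $\lambda$ which some $p_{i,\eta} \res \xi$ forces to be $\Delta(a_e,b_e)$, where $a, b \in f^{p_{i,\eta}}_\xi$ and $e < 2$. There are at most $2^\omega$ such ordinals, so we can fix $\delta < \lambda$ greater than their supremum. Let $Z$ be the countable set of $\xi \in N \cap \beta$ at which some $p_{i,\eta}$ has a link. Form $r^+$ from $r$ by adding the gap
$$
(\sup A^r_\xi, \ \delta]
$$
at each $\xi \in Z$. These gaps can be added to any $p_{i,\eta}$, because its set of levels below $\lambda$ at $\xi$ is $A^r_\xi$. So some condition in $\p_\beta$ includes $r^+$. Since $r^+ \in N$, there is such a condition $s$ in $N$. We will show that $s$ reduces every $p_i$.

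Fix $i < n$ and $t \le s$ in $N \cap \p_\beta$. By closing off, densely many conditions $t'$ have the property that $t' \res \xi$ decides $b \res \gamma$ whenever $b \in f^{t'}_\xi$, $\h(b) > \delta$, and $\gamma \in \Gamma$. This dense set is in $N$, so we may assume that $t$ has the property.

Let $b \in f^t_\xi$ have height greater than $\delta$, and let $e < 2$. Say that $(\xi,b,e)$ \emph{excludes} $\eta$ if there is a high $a \in f^{p_{i,\eta}}_\xi$ such that, for each $\gamma \in \Gamma$ for which $p_{i,\eta} \res \xi$ decides $a_e \res \gamma$, the value is the one which $t \res \xi$ gives to $b_e \res \gamma$. By Lemma \ref{perfect}(3), a triple excludes at most one $\eta$. There are only countably many triples, so we can choose $\eta \in 2^\omega$ which is not excluded. Let $p := p_{i,\eta}$. It suffices to prove that $q := p \cup t$ is a condition.

Recall that $p \cap N \subseteq t$ and $t \in N$. Hence $c^t$ is in $\coll(\omega_1,<\!\lambda)$ and extends the restriction of $c^p$ to that poset, so $c^q$ is in the Levy collapse. At a coordinate outside $N$, $q$ agrees with $p$. At a coordinate in $N$, the levels, gaps, and links of $q$ below $\lambda$ are those of $t$, and the others belong to $p$ and lie at or above $\lambda$. Clauses (1)--(3) of Definition \ref{poset} follow.

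We check clause (4) by induction on $\xi$. Only $\xi \in N$ with $f^q_\xi \ne \emptyset$ needs to be considered. The condition $q \res \xi$ forces that the two trees are standard, since $p \res \xi$ or $t \res \xi$ does. Let $\gamma \in A^q_\xi$, and let $a, b \in f^q_\xi$ have height at least $\gamma$. We must show that $q \res \xi$ forces $(*)$. If $\gamma \ge \lambda$, then $\gamma$, $a$, and $b$ all come from $p$. If neither link is high, then they all come from $t$. So assume that $\gamma < \lambda$ and $a$ is high. Then $\gamma \in A^t_\xi$ and $\xi \in Z$. Since $t$ includes $r^+$, either $\gamma \le \sup A^r_\xi$ or $\gamma > \delta$.

\medskip

\noindent Case 1: $\gamma \le \sup A^r_\xi$. As $A^r_\xi$ is countable and $\gamma$ has uncountable cofinality, there is $\gamma' \ge \gamma$ in $A^r_\xi$. By completeness, $p \res \xi$ forces that $a \res \gamma' = a'$ for some $a' \in f^p_\xi$. This link is not high, so it is in $f^t_\xi$. Replace $a$ by $a'$, and do the same for $b$ if it is high. This does not change the restrictions to $\gamma$, and now the level and both links come from $t$.

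\medskip

\noindent Case 2: $\gamma > \delta$ and $b$ is high. For each $e < 2$, $p \res \xi$ decides $\Delta(a_e,b_e)$, and if the value is below $\lambda$ then it is below $\delta$. By (N2), $p \res \xi$ therefore forces that $a_e \res \gamma = b_e \res \gamma$ iff $a_e \res \lambda = b_e \res \lambda$. Since $\lambda \in A^p_\xi$, it forces $(*)$ at $\lambda$, and hence at $\gamma$.

\medskip

\noindent Case 3: $\gamma > \delta$ and $b$ is not high. Then $b \in f^t_\xi$ and $\h(b) > \delta$. For each $e < 2$, the triple $(\xi,b,e)$ does not exclude $\eta$, so $q \res \xi$ forces that $a_e$ and $b_e$ have different restrictions to some member of $\Gamma$. As $\Gamma \subseteq \delta$, both sides of $(*)$ are forced to be false.
\end{proof}

\begin{corollary}\label{preserve}
For every $\alpha < \kappa^+$, the poset $\p_\alpha$ preserves $\kappa$.
\end{corollary}

\begin{proof}
Suppose that $s \in \p_\alpha$ forces that $\dot g$ maps $\omega_1$ onto $\kappa$. Take $N$ and $\lambda$ from Lemma \ref{model} with $z = (s,\dot g)$. All gaps and links of $s$ lie below $\lambda$, and $|N| = \lambda$. So adding $(N \cap \alpha) \times \{\lambda\}$ to $A^s$ produces a condition, which is in $\q_\alpha$. Extend it to a complete $p$ which forces $\dot g(\nu) = \lambda$ for some $\nu < \omega_1$. By Proposition \ref{reduction}, some $t$ reduces $p$. Then $t$ is compatible with $s$, so by elementarity there is $t' \le t, s$ in $N$ which decides $\dot g(\nu)$. The value is in $N \cap \kappa = \lambda$, contradicting the compatibility of $t'$ and $p$.
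\end{proof}

Proposition \ref{works} and Corollary \ref{preserve} together give the main result.

\begin{thm}\label{main}
Suppose that $\kappa$ is weakly compact and $2^\kappa = \kappa^+$. Then there is a countably closed, $\kappa^+$-c.c.\ poset which forces that \textsf{CH} holds, $\kappa = \omega_2$, and any two normal countably closed $\omega_2$-Aronszajn trees are club isomorphic.
\end{thm}

An ineffable cardinal is weakly compact, and a weakly compact cardinal remains so in $L$, where \textsf{GCH} holds. So Theorem \ref{main} implies the main theorem of \cite{K}. We close by observing that known results supply the matching lower bound.

\begin{corollary}
The statement that \textsf{CH} holds and any two normal countably closed $\omega_2$-Aronszajn trees are club isomorphic is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

\begin{proof}
One direction was just proved. For the other, assume the statement. By \cite[Proposition 3.5, Theorem 3.8]{K}, normal $\omega_2$-Aronszajn trees exist and are all special, that is, unions of $\omega_1$ antichains. Any $\omega_2$-Aronszajn tree is a suborder of a normal one: insert nodes at limit levels to secure (N2), and then attach a copy of a fixed normal $\omega_2$-Aronszajn tree above every node. So all $\omega_2$-Aronszajn trees are special. By Shelah and Stanley \cite[Theorem 5]{SS}, this implies that $\omega_2$ is weakly compact in $L$.
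\end{proof}

\end{document}
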